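\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thf}{\tfrac12}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{Twisted modular $L$-series and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound $L(\thf,f,\chi)\ll Q^{3/8+\epsilon}$ for a fixed primitive holomorphic cusp form $f$ of any level and character, twisted by a Dirichlet character to any modulus $Q$. This contains the subconvexity theorem of Hoffstein and Hulse. The proof uses neither spectral theory nor the Riemann hypothesis over finite fields. By a separate argument we prove their estimate for double shifted sums, in a corrected form.
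\end{abstract}

\maketitle

\section{Introduction}

In 1963, in \cite{Bu}, Burgess showed that $L(\thf,\chi)\ll Q^{3/16+\epsilon}$ for a Dirichlet character $\chi$ modulo $Q$. His argument ends with a complete character sum, which is estimated by Weil's Riemann hypothesis for curves. Thirty years later Duke, Friedlander and Iwaniec, in \cite{DFI}, used amplification to obtain the first bound of this kind for twists of a modular form.

The analog of Burgess's exponent for modular forms has since been reached in several ways, and these arguments again end with an appeal to algebraic geometry. The purpose of this paper is to show that Parseval's identity is enough. Once this is seen, the whole proof takes about three pages, and it treats all moduli alike.

\subsection{A subconvexity bound}
Let
$$
f(z)=\sum_{m\ge1}A(m)m^{(k-1)/2}e(mz),\qquad e(z)=e^{2\pi iz},
$$
be a primitive holomorphic cusp form of weight $k$ and character $\chi_1$ for $\Gamma_0(N)$, and let $L(s,f,\chi)=\sum_m A(m)\chi(m)m^{-s}$. At $s=\thf$ convexity gives $Q^{1/2+\epsilon}$, and the exponent obtained in \cite{DFI} is $\frac12-\frac1{22}$.

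Later work falls into two groups. In the first, a spectral expansion leads to the exponent $\frac38+\frac\theta4$, where $\theta$ is an exponent toward the Ramanujan conjecture ($\theta=7/64$ is allowed, by \cite{KS}). Here belong the papers of Blomer, Harcos and Michel \cite{BHM} and of Wu \cite{Wu}, the latter building on Venkatesh \cite{Ve}. So does Theorem~1.1 of Hoffstein and Hulse \cite{HH}, who obtain this exponent for even $k$ and square free $N$ by continuing a shifted double Dirichlet series.

The second group reaches $\frac38$. It begins with Bykovski\u\i\ \cite{By}, who regarded $f$ as an old form of level divisible by $Q$ and applied the Petersson formula. His method was extended by Blomer and Harcos \cite{BH} and by Fouvry, Kowalski and Michel \cite{FKM}, and was recast as a relative trace formula by Yang \cite{Ya}. For $N=1$ and prime $Q$, Aggarwal, Holowinsky, Lin and Sun \cite{AHLS}, simplifying Munshi \cite{Mu}, replaced the trace formula by Voronoi and Poisson summation. These proofs take square root cancellation in individual complete sums from the Riemann hypothesis over finite fields.

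In Sections \ref{sect:P}--\ref{sect:sub} we prove the following theorem.

\begin{theorem}\label{thm:sub}
Let $f$ be a primitive holomorphic cusp form of any weight, level and character. For every $Q\ge1$ and every Dirichlet character $\chi$ modulo $Q$,
$$
L(\thf,f,\chi)\ll_{f,\epsilon}Q^{3/8+\epsilon}.
$$
\end{theorem}

This contains \cite[Theorem 1.1]{HH}. The statement is known from the work above, and our contribution is the proof. Apart from Gauss sums and the basic properties of Hecke operators, the only result it quotes is Rankin's theorem of 1939 \cite{Ra}: for some $c_f>0$,
\begin{equation}\label{Rankin}
\sum_{m\le x}|A(m)|^2=c_fx+O(x^{3/5}),\qquad\text{and hence}\quad |A(m)|^2\ll m^{3/5}.
\end{equation}
No spectral expansion, summation formula, Bessel function or approximate functional equation appears.

\subsection{A bit more on the method}
The framework is borrowed. Passing to level $NQ$ is Bykovski\u\i's idea, and the amplified use of a compactly supported kernel follows Iwaniec and Sarnak \cite{IS}. Our test function is a classical version of the one in \cite{Ya}, supported near the identity as in Nelson's work \cite{Ne}. It leads to the sums
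\begin{equation}\label{Cdef}
C(M)=\sum_{u\bmod Q}\chi(u)\chi(a+cu)\bar\chi(b+du),\qquad M=\mat abcd,
\end{equation}
which are, up to a change of variables, the correlation sums that \cite{FKM} attaches to $\chi$.

The step we have not found in the literature is the following. Suppose for the moment that $Q$ is prime. Away from degenerate matrices, $|C(M)|$ depends only on the residue of $bc/\det M$ modulo $Q$. An amplifier of length $Q^{1/4}$ produces fractions $bc/\det M$ with denominator at most $Q^{1/2}$ and absolute value less than $\thf$, and distinct fractions of this kind are incongruent modulo $Q$. So we need only the mean square of $C(M)$ over all residues, which Parseval's identity provides. Since $Q^{1/4}$ is also the optimal length when Weil's bound is used, nothing is lost.

\subsection{Shifted convolutions}
Hoffstein and Hulse deduce their subconvexity bound from an estimate for
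$$
S_Q(x,y)=\sum_{\substack{h,m_2\ge1\\ \ell_1m_1=\ell_2m_2+hQ}}A_1(m_1)\overline{A_2(m_2)}\,W_1(m_1/y)W_2(m_2/x).
$$
Here $A_1,A_2$ are the normalized coefficients of cusp forms $f_1,f_2$ of weight $k$, level $N$ and the same character, and $W_1,W_2$ are smooth functions supported in $[1,2]$. We do not need this sum for Theorem~\ref{thm:sub}. However, it is the subject of the other theorem in their introduction, and it too can be treated briefly.

\begin{theorem}\label{thm:sum}
Let $\ell_1,\ell_2\in[L/2,2L]$ be positive integers with $(Q,N\ell_1\ell_2)=1$, and let $y\gg x\gg1$. Then
$$
S_Q(x,y)\ll Q^{\theta-1/2}(Ly)^{1+\epsilon}\Big(1+\frac{y}{LQ}\Big)^{1/2}.
$$
\end{theorem}

The coprimality condition is the standing assumption of \cite[\S7]{HH}. For $y\ll LQ^{1+\epsilon}$, a range that includes the one used in that paper, this gives \cite[Theorem 1.2]{HH}. That theorem is stated for all $y$ without the last factor, and in that generality it is false; see Remark~\ref{rem:false}. We neither use nor reprove the meromorphic continuations of \cite{HH}.

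\subsection{An outline of the paper}
In Section~\ref{sect:P}, a value of the twist of $f$ is written as an inner product with a Poincar\'e series $P$, and $I(n)=\langle T_nP,P\rangle$ is expressed through the sums $C(M)$. These are studied in Section~\ref{sect:C}, and the mean square of $I(n)$ is bounded in Section~\ref{sect:I}. Theorem~\ref{thm:sub} follows in Section~\ref{sect:sub}. Section~\ref{sect:shift}, on which nothing else depends, proves Theorem~\ref{thm:sum}.

\begin{remark}
Implied constants may depend on $\epsilon$, on the cusp forms (hence on $k$ and $N$), and on $W_1,W_2$. The value of $\epsilon$ may change from line to line. We write $\tau$ for the divisor function, and a star restricts a sum to reduced residues.
\end{remark}

\section{A Poincar\'e series}\label{sect:P}

Fix a primitive character $\chi$ of modulus $Q>N$. We do not assume $(Q,N)=1$. For all integers $m$,
\begin{equation}\label{Gauss}
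\sum_{u\bmod Q}\bar\chi(u)e(mu/Q)=\gs\,\chi(m),\qquad |\gs|=Q^{1/2},
\end{equation}
where $\gs$ is the Gauss sum of $\bar\chi$. Thus $f_\chi(z)=\sum_m A(m)\chi(m)m^{(k-1)/2}e(mz)$ satisfies
\begin{equation}\label{twist}
\gs\,f_\chi(z)=\sum_{u\bmod Q}\bar\chi(u)f(z+u/Q).
\end{equation}

Let $G=SL_2(\R)$. A matrix of positive determinant in the argument of a function on $G$ is understood to be divided by the positive square root of its determinant. Put
$$
\bn(x)=\mat1x01,\qquad \ba(y)=\mat y001,\qquad \sigma_u=\mat1u0Q .
$$
For $g=\smat abcd\in G$ let $(f|g)(z)=(cz+d)^{-k}f(gz)$ and $F(g)=(f|g)(i)$. The functions $f|\gamma$, with $\gamma\in SL_2(\Z)$, form a finite set of cusp forms. Therefore, for each fixed $B\ge0$,
\begin{equation}\label{cusp}
(\operatorname{Im}z)^{k/2}|f(z)|\ll_B(\operatorname{Im}\gamma z)^{-B}\qquad\text{for all }\gamma\in SL_2(\Z).
\end{equation}
In particular $F$ is bounded.

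Let $\Gamma=\Gamma_0(NQ)$, and write $a_\gamma$ for the upper left entry of $\gamma$. Let $\mathcal H$ be the space of functions on $G$ that satisfy $\Phi(\gamma g)=\bar\chi_1(a_\gamma)\Phi(g)$ for $\gamma\in\Gamma$ and are square integrable on $\Gamma\backslash G$, for a fixed Haar measure on $G$. Then $F\in\mathcal H$ and
\begin{equation}\label{Fnorm}
\|F\|^2\ll[SL_2(\Z):\Gamma]\ll Q^{1+\epsilon}.
\end{equation}
For $(n,NQ)=1$ let $\Delta_n$ be the set of integer matrices of determinant $n$ with lower left entry divisible by $NQ$. The Hecke operators
$$
T_n\Phi(g)=n^{-1/2}\sum_{\gamma\in\Gamma\backslash\Delta_n}\chi_1(a_\gamma)\Phi(\gamma g)
$$
act on $\mathcal H$. The matrices $\smat ab0d$, with $ad=n$ and $0\le b<d$, represent the cosets, and
\begin{equation}\label{Hecke}
T_nF=A(n)F,\qquad T_n^*=\bar\chi_1(n)T_n,\qquad T_mT_n=\sum_{d\mid(m,n)}\chi_1(d)T_{mn/d^2}.
\end{equation}
See \cite[Chapter 6]{Iw}. The last two formulas come from identities between cosets, and so hold on all of $\mathcal H$.

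There is a function $\kappa\in C_c^\infty(G)$, supported as close to the identity as we please, with
\begin{equation}\label{reproduce}
\int_GF(gh)\overline{\kappa(h)}\,dh=F(g)\qquad(g\in G).
\end{equation}
Indeed, for $h=\bn(x)\ba(y)\smat{\cos\omega}{\sin\omega}{-\sin\omega}{\cos\omega}$ we may take $dh=y^{-2}dx\,dy\,d\omega$, and we have $F(gh)=e^{ik\omega}y^{k/2}(f|g)(x+iy)$. Set
$$
\overline{\kappa(h)}=e^{-ik\omega}y^{2-k/2}\eta_1(x+iy-i)\,\eta_2(\omega),
$$
where $\eta_1,\eta_2$ are bump functions of mass one near $0$, with $\eta_1$ radial. Then \eqref{reproduce} is the mean value property of the holomorphic function $f|g$. Now put
$$
K(g)=\int_G\kappa(gh)\overline{\kappa(h)}\,dh,
$$
so that $K\in C_c^\infty(G)$. We fix $\kappa$, depending only on $k$, with support so small that
\begin{equation}\label{support}
K\smat abcd\ne0,\quad ad-bc=1\qquad\Longrightarrow\qquad|bc|<\thf .
\end{equation}

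For $y>0$ let $g_u=\bn(u/Q)\ba(y)$ and define $P\in\mathcal H$ by
$$
P(g)=\sum_{u=1}^{Q}\chi(u)\sum_{\gamma\in\Gamma}\chi_1(a_\gamma)\,\kappa(g_u^{-1}\gamma g).
$$

\begin{proposition}\label{prop:unfold}
We have $\langle F,P\rangle=\gs\,y^{k/2}f_\chi(iy)$. For $(n,NQ)=1$, and with $Y=Qy$,
\begin{equation}\label{Idef}
I(n):=\langle T_nP,P\rangle=n^{-1/2}\sum_M\chi_1(a)\,C(M)\,K\left(\frac1{\sqrt n}\mat a{b/Y}{cY}d\right),
\end{equation}
where $M=\smat abcd$ runs over the integer matrices of determinant $n$ with $N\mid c$.
\end{proposition}

\begin{proof}
For $\Phi\in\mathcal H$, unfolding gives
$$
\langle\Phi,P\rangle=\sum_{v=1}^Q\bar\chi(v)\int_G\Phi(g_vh)\overline{\kappa(h)}\,dh.
$$
With $\Phi=F$, the first claim follows from \eqref{reproduce} and \eqref{twist}. The function $n^{1/2}T_nP$ is given by the series for $P$ with $\Delta_n$ in place of $\Gamma$. Hence
$$
I(n)=n^{-1/2}\sum_{u,v=1}^Q\chi(u)\bar\chi(v)\sum_{\gamma\in\Delta_n}\chi_1(a_\gamma)K(g_u^{-1}\gamma g_v).
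$$
Up to a scalar $g_u=\sigma_u\ba(Y)$. So if $M=\sigma_u^{-1}\gamma\sigma_v=\smat abcd$, the argument of $K$ is the one in \eqref{Idef}, and
$$
\gamma=\mat{a+cu}{\big(b+du-v(a+cu)\big)/Q}{Qc}{d-cv}.
$$
This lies in $\Delta_n$ exactly when $M$ is an integer matrix of determinant $n$ with $N\mid c$ and
$$
b+du\equiv v(a+cu)\pmod Q .
$$
In that case $\chi_1(a_\gamma)=\chi_1(a)$. Since $d(a+cu)-c(b+du)=n$ is prime to $Q$, the congruence is solvable only when $(a+cu,Q)=1$, and then it determines $v$. Summing $\chi(u)\bar\chi(v)$ over its solutions gives $C(M)$.
\end{proof}

\section{The character sums $C(M)$}\label{sect:C}

We regard \eqref{Cdef} as a function on the finite group $\mathcal G=GL_2(\Z/Q\Z)$. The first lemma, a form of Schur orthogonality, takes the place of Weil's bound.

\begin{lemma}\label{lem:mean}
There is a function $H\ge0$ on $\Z/Q\Z$ such that $\sum_{\rho}H(\rho)\ll Q^{2+\epsilon}$ and
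$$
|C(M)|^2\le(ab,cd,Q)\,H\Big(\frac{bc}{\det M}\Big)\qquad\text{for all }M\in\mathcal G.
$$
\end{lemma}

\begin{proof}
Let $\psi(u)=\chi(a+cu)\bar\chi(b+du)$. Then $C(\bn(x)M)=\sum_u\chi(u-x)\psi(u)$ is a convolution. By \eqref{Gauss} and Parseval's identity,
$$
\sum_{x\bmod Q}|C(\bn(x)M)|^2\le Q\sum_{u\bmod Q}|\psi(u)|^2\le Q^2 .
$$
Summing over the cosets of the subgroup $\{\bn(x)\}$, of which there are at most $Q^3$, we get
\begin{equation}\label{Schur}
\sum_{M\in\mathcal G}|C(M)|^2\le Q^5.
\end{equation}

Let $D\subset\mathcal G$ be the diagonal subgroup. Scaling the columns of $M$ by units multiplies $C(M)$ by a root of unity. So does scaling the rows, as one sees by rescaling $u$. Thus $|C|$ is constant on $DMD$, and so is $bc/\det M$. The off-diagonal entries of $M\smat s00tM^{-1}$ are $ab(t-s)/\det M$ and $cd(s-t)/\det M$. They both vanish for at most $\varphi(Q)\,(ab,cd,Q)$ pairs of units $s,t$. Therefore
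$$
|DMD|=\frac{|D|^2}{|D\cap M^{-1}DM|}\ge\frac{\varphi(Q)^3}{(ab,cd,Q)} .
$$
Define $H(\rho)$ to be the maximum of $|C(M)|^2/(ab,cd,Q)$ over those $M$ with $bc/\det M=\rho$. The double coset of a maximizing matrix contributes at least $\varphi(Q)^3H(\rho)$ to \eqref{Schur}, and different $\rho$ give disjoint double cosets. Hence $\sum_\rho H(\rho)\le Q^5/\varphi(Q)^3\ll Q^{2+\epsilon}$.
\end{proof}

For triangular matrices we meet the Ramanujan sum $R(h)=\sum^*_{u\bmod Q}e(hu/Q)$.

\begin{lemma}\label{lem:tri}
If $M\in\mathcal G$ has $b=0$ or $c=0$, then $C(M)=\chi(a)\bar\chi(d)R(b+c)$. Moreover, for $m\in\{1,N\}$ and any finite interval $J$,
$$
\sum_{j\in J}R(mj)\ll Q\log Q .
$$
\end{lemma}

\begin{proof}
By \eqref{Gauss},
$$
\sumstar_{u\bmod Q}\chi(1+hu)=\gs^{-1}\sumstar_{x\bmod Q}\bar\chi(x)e(x/Q)R(xh)=R(h),
$$
and the same holds with $\bar\chi$ in place of $\chi$. If $b=0$ then $C(M)=\bar\chi(d)\sum_u^*\chi(a+cu)$, and if $c=0$ then $C(M)=\chi(a)\sum_u^*\bar\chi(d+bu^{-1})$. This proves the formula. Since $Q>N$, the number $mu/Q$ is not an integer when $(u,Q)=1$. Summing the geometric series in $j$ gives the bound $\sum_u^*|\sin(\pi mu/Q)|^{-1}\ll Q\log Q$.
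\end{proof}

\section{The mean square of $I(n)$}\label{sect:I}

The two lemmas combine to give our main estimate.

\begin{proposition}\label{prop:I}
Uniformly for $y>0$,
$$
\sum_{\substack{n\le Q^{1/2}\\(n,NQ)=1}}|I(n)|^2\ll Q^{2+\epsilon}.
$$
\end{proposition}

\begin{proof}
Write $I(n)=I_0(n)+I_1(n)$, according to whether $bc=0$ or $bc\ne0$ in \eqref{Idef}.

In $I_0(n)$ we have $ad=n$. Fix $a$ and $d$, and sum over $b\in\Z$ with $c=0$, or over $c\in N\Z$ with $b=0$. As $K$ is smooth and compactly supported, the weight in \eqref{Idef} has total variation $O(1)$ in the summation variable, whatever the values of $n$ and $Y$. By Lemma~\ref{lem:tri} and partial summation, each of the two sums is $O(Q\log Q)$. Their common term is $O(Q)$. Thus $I_0(n)\ll n^{-1/2}Q^{1+\epsilon}$, and $\sum_n|I_0(n)|^2\ll Q^{2+\epsilon}$.

In $I_1(n)$ put $j=bc$, so that $ad=n+j$. By \eqref{support} we have $0<|j|<n/2$, and by the divisor bound each $j$ comes from $O(Q^\epsilon)$ matrices. The square of $(ab,cd,Q)$ divides both $j(n+j)$ and $Q^2$, so
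$$
(ab,cd,Q)\le(j,Q^2)^{1/2}(n+j,Q^2)^{1/2}\le(j,Q^2)+(n+j,Q^2).
$$
As $(n,Q)=1$, Lemma~\ref{lem:mean} now gives
$$
|C(M)|^2\le w_j\,\frac{H(j/n)}{(j,n)},\qquad\text{where}\quad w_j=(j,nQ^2)+(n+j,nQ^2).
$$
The inequality $\sum_{1\le j\le X}(j,m)\le X\tau(m)$ shows that $\sum_jw_j\ll nQ^\epsilon$. So by Cauchy--Schwarz,
$$
|I_1(n)|^2\ll Q^\epsilon\sum_{0<|j|<n/2}\frac{H(j/n)}{(j,n)} .
$$
When we sum over $n$, each rational number $j/n$ receives total weight at most $\sum_{m\le Q}1/m\ll\log Q$. Two different rational numbers $j/n$ and $j'/n'$ that occur are incongruent modulo $Q$, because
$$
0<|jn'-j'n|<nn'\le Q .
$$
Hence $\sum_n|I_1(n)|^2\ll Q^\epsilon\sum_\rho H(\rho)\ll Q^{2+\epsilon}$.
\end{proof}

\section{Application to subconvexity}\label{sect:sub}

Set $L=Q^{1/4}$, let $\mathcal L$ be the set of positive integers $\ell\le L$ prime to $NQ$, and put
$$
\mathcal T=\sum_{\ell\in\mathcal L}\overline{A(\ell)}\,T_\ell,\qquad
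S(x)=\sum_{\substack{\ell\le x\\(\ell,NQ)=1}}|A(\ell)|^2 .
$$
Then $\mathcal TF=S(L)F$. By \eqref{Rankin} we have $S(L/d)\ll S(L)^{1/3}(L/d)^{2/3}$ for $d\ge1$. Using multiplicativity, and \eqref{Rankin} again,
$$
L\ll\sum_{m\le L}|A(m)|^2=\sum_{d\mid(NQ)^\infty}|A(d)|^2S(L/d)\ll S(L)^{1/3}L^{2/3}\prod_{p\mid NQ}\big(1-p^{-1/15}\big)^{-1}.
$$
The product is $O(Q^\epsilon)$, so $S(L)\gg Q^{1/4-\epsilon}$.

On the other hand, \eqref{Hecke}, Cauchy--Schwarz and Proposition~\ref{prop:I} give
\begin{align*}
\|\mathcal T^*P\|^2&\le\sum_{d\in\mathcal L}\ \sum_{m_1,m_2:\ dm_1,dm_2\in\mathcal L}|A(dm_1)A(dm_2)|\,|I(m_1m_2)|\\
&\le\sum_{\ell\in\mathcal L}\tau(\ell)|A(\ell)|^2\ \Bigg(\sum_{\substack{n\le L^2\\(n,NQ)=1}}\tau(n)|I(n)|^2\Bigg)^{1/2}\ll S(L)\,Q^{1+\epsilon}.
\end{align*}
Since $S(L)\langle F,P\rangle=\langle F,\mathcal T^*P\rangle$, it follows from \eqref{Fnorm} that
$$
|\langle F,P\rangle|^2\ll Q^{2+\epsilon}/S(L)\ll Q^{7/4+\epsilon}.
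$$
By Proposition~\ref{prop:unfold}, this says that
\begin{equation}\label{sup}
y^{k/2}f_\chi(iy)\ll Q^{3/8+\epsilon}\qquad\text{for all }y>0 .
\end{equation}

For very large or very small $y$ we apply \eqref{cusp} to each term of \eqref{twist}, taking for $\gamma$ either the identity or a matrix with bottom row $(Q,-u)$. This gives
\begin{equation}\label{tails}
y^{k/2}f_\chi(iy)\ll_BQ^{1/2}\min(y^{-1},Q^2y)^B .
\end{equation}
Thus the Mellin transform of $f_\chi(iy)$ converges everywhere, and
$$
(2\pi)^{-k/2}\Gamma(k/2)L(\thf,f,\chi)=\int_0^\infty y^{k/2}f_\chi(iy)\,\frac{dy}y .
$$
We use \eqref{sup} for $Q^{-3}\le y\le Q$, and \eqref{tails} with $B=1$ elsewhere. The integral is $O(Q^{3/8+\epsilon})$, which proves the theorem for primitive $\chi$ with $Q>N$.

The finitely many primitive characters with $Q\le N$ are absorbed in the implied constant. Finally, if $\chi$ is induced by the primitive character $\chi^*$, then
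$$
L(\thf,f,\chi)=L(\thf,f,\chi^*)\prod_{p\mid Q}\Big(1-\frac{A(p)\chi^*(p)}{p^{1/2}}+\frac{\chi_1(p)\chi^*(p)^2}{p}\Big).
$$
Each factor is $O(1)$ by \eqref{Rankin}, so the product is $O(Q^\epsilon)$. Theorem~\ref{thm:sub} is proved. \qed

\section{Double shifted sums}\label{sect:shift}

For Theorem~\ref{thm:sum} we use Venkatesh's observation \cite[\S6]{Ve} that the points $(z+u)/Q$ make up most of a Hecke orbit, together with a Sobolev inequality, as in \cite{Ve} and \cite{Wu}. Let $\Gamma'=\Gamma_0(N\ell_1\ell_2)$, and let $T_n$ now be the Hecke operator on $L^2(\Gamma'\backslash G)$, with trivial character. The exponent $\theta$ enters only through the standard bound
\begin{equation}\label{gap}
\|T_n\Psi\|\le\tau(n)n^\theta\|\Psi\|\qquad\text{if }(n,N\ell_1\ell_2)=1\text{ and }\int_{\Gamma'\backslash G}\Psi=0 .
\end{equation}
This restates, through the spectral decomposition, the bound $\tau(n)n^\theta$ for Hecke eigenvalues; compare \cite{COU}.

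\begin{proof}[Proof of Theorem \ref{thm:sum}]
We may take $W_1,W_2$ real. Put $r=\ell_1y/(\ell_2x)\gg1$ and $v=Q/(\ell_1y)$. We may assume $v\le2$, since otherwise the sum is empty.

Let $F_i(g)=(f_i|g)(\sqrt{-1})$ for $i=1,2$. Choose Schwartz functions $\phi_i$ with $\int\phi_i(t)e(\xi t)\,dt=W_i(\xi)\xi^{(1-k)/2}e^{2\pi\xi}$, and set $\Phi_i(g)=\int F_i(g\bn(t))\phi_i(t)\,dt$. Then
\begin{equation}\label{Phi}
\Phi_i\big(\bn(\alpha)\ba(1/X)\big)=X^{-1/2}\sum_mA_i(m)W_i(m/X)e(m\alpha).
\end{equation}
Let the Lie algebra of $G$ act by differentiation on the right. All derivatives of the cusp form $F_i$ are bounded. So are those of $\Phi_i$, because conjugation by $\bn(t)$ is polynomial in $t$. Let $V$ be the $\Gamma'$-invariant function
$$
\Phi_1\big(\ba(\ell_1)g\big)\,\overline{\Phi_2\big(\ba(\ell_2)g\,\ba(r)\big)}
$$
minus its mean value, and let
$$
U(\alpha)=\frac1Q\sum_{u=1}^QV\big(\sigma_u\bn(\alpha)\ba(v)\big).
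$$
By \eqref{Phi}, $U$ is a trigonometric polynomial of degree $O(Ly)$ whose coefficients of positive index add up to $(xy)^{-1/2}S_Q(x,y)$. Integrating against a Dirichlet kernel, we obtain
\begin{equation}\label{SU}
S_Q(x,y)\ll(xy)^{1/2}(Ly)^\epsilon\sup_\alpha|U(\alpha)| .
\end{equation}
M\"obius inversion, applied to the upper triangular representatives for $T_n$, gives
\begin{equation}\label{Mobius}
U(\alpha)=Q^{-1/2}\sum_{d\mid Q}\frac{\mu(d)}{d^{1/2}}\,(T_{Q/d}V)\big(\bn(d\alpha)\ba(dv)\big).
\end{equation}

It remains to turn \eqref{gap} into a pointwise bound. Let $\Psi$ be smooth and $\Gamma'$-invariant. Apply the inequality
$$
|\Psi(g)|^2\le2\int_0^1\big(|\Psi|^2+|Z\Psi|^2\big)(g\exp sZ)\,ds
$$
successively with $Z$ equal to $Z_1=\smat0100$, $Z_2=\smat100{-1}$ and $Z_3=\smat00{1/r}0$. We find that
$$
|\Psi(g)|^2\ll r\sum_{\mathcal D}\int_{g\Omega}|\mathcal D\Psi|^2,
$$
where $\Omega\subset G$ is a fixed compact set and $\mathcal D$ runs over the eight products $Z_3^{e_3}Z_2^{e_2}Z_1^{e_1}$ with $e_j\in\{0,1\}$.

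Take $g=\bn(\alpha)\ba(w)$. If $\gamma=\smat abcd\in\Gamma'$ and $\gamma g\Omega$ meets $g\Omega$, then the entries
$$
a-c\alpha,\qquad\big(b+(a-d)\alpha-c\alpha^2\big)/w,\qquad cw,\qquad d+c\alpha
$$
of $g^{-1}\gamma g$ are bounded. There are $O(1+w)$ such $\gamma$ with $c=0$. There are $O(1/(L^2w))$ possible values $c\ne0$, and each allows $O(1)$ pairs $a,d$, which determine $b$. Therefore
\begin{equation}\label{Sobolev}
\big|\Psi\big(\bn(\alpha)\ba(w)\big)\big|^2\ll r\Big(1+w+\frac1{L^2w}\Big)\sum_{\mathcal D}\|\mathcal D\Psi\|^2 .
\end{equation}

Both $Z_j$ and $\ba(r)^{-1}Z_j\ba(r)$ are bounded, so $\mathcal DV\ll1$ and $\|\mathcal DV\|\ll L^{1+\epsilon}$. Each $\mathcal DV$ has mean zero, and $\mathcal D$ commutes with $T_n$. By \eqref{gap} and \eqref{Sobolev}, each term of the sum in \eqref{Mobius} is then
$$
\ll Q^{\theta+\epsilon}r^{1/2}L^{1+\epsilon}\Big(1+\frac y{LQ}\Big)^{1/2}.
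$$
Since $xyr\ll y^2$ and $Q\ll Ly$, the theorem follows from \eqref{SU}.
\end{proof}

\begin{remark}\label{rem:false}
The last factor in Theorem~\ref{thm:sum} cannot be omitted. Let $f_1=f_2$ be the primitive form of level $1$ and weight $12$, let $W_1=W_2$ be real and nonzero, and take $L=\ell_1=\ell_2=1$ and $x=y=Q^3$. By \eqref{Phi},
$$
\sum_mA_1(m)^2W_1(m/x)^2+2S_Q(x,x)=\frac xQ\sum_{u=1}^Q\big|\Phi_1\big(\bn(u/Q)\ba(1/x)\big)\big|^2 .
$$
The point $u/Q+(t+i)/x$ is $SL_2(\Z)$-equivalent to one of height at least $Q/(1+t^2)$. So by \eqref{cusp} the right side is $O(x/Q^2)$. The first sum on the left is $\gg x$, by \eqref{Rankin}. Hence $|S_Q(x,x)|\gg x$ for large $Q$, while the bound $Q^{\theta-1/2+\epsilon}x^{1+\epsilon}$ stated in \cite[Theorem 1.2]{HH} is $o(x)$.
\end{remark}

\end{document}
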